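\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\newword}[1]{\textbf{#1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\leaf}[3]{\draw (#1:1) .. controls (#1:#3) and (#2:#3) .. (#2:1);}

\begin{document}

\title[Generation and simplicity for the basilica]{A short proof of generation and simplicity for the basilica Thompson group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Belk and Forrest proved that the basilica Thompson group $T_B$ has four generators, and that its commutator subgroup is simple and has index two. We give a short proof of this theorem. It rests on a single move, which advances the base point of an arc diagram by one step without adding any arcs.
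\end{abstract}

\maketitle

\section{Introduction}

Thompson's group $T$ is a finitely generated infinite simple group of piecewise-linear homeomorphisms of the circle. In \cite{belk-forrest}, Belk and Forrest constructed a relative $T_B$ of this group which acts on the basilica, the Julia set of $z^2-1$. Their main theorem is that $T_B$ is generated by four explicit elements $\alpha,\beta,\gamma,\delta$, and that $[T_B,T_B]$ is a simple subgroup of index two.

The group $T_B$ has since been studied from several directions. It was the prototype for the rearrangement groups of~\cite{rearrangement}, whose finiteness properties can be approached through $\mathrm{CAT}(0)$ cube complexes, and Witzel and Zaremsky showed that it is not finitely presented~\cite{witzel-zaremsky}. Tarocchi proved analogous generation and simplicity theorems for the airplane~\cite{tarocchi}. Lyubich and Merenkov approximated quasisymmetries of the basilica using $T$ and one involution~\cite{lyubich-merenkov}, and Neretin described the homeomorphisms of the basilica in terms of a ribbon tree~\cite{neretin}.

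Here we give a simpler proof of the theorem of Belk and Forrest. Their proof of generation first establishes transitivity on components by induction on depth. It then projects the stabilizer of the central component onto~$T$, corrects a given element by its projection, and runs a second induction on reduced diagrams, with one case handled by factoring and another by conjugating. We replace all of this by one observation: a rotation from~$T$, followed by an involution~$\iota$, moves the base point of a diagram to the next vertex. Repeating this move brings any innermost arc to a position where it cancels. No reduced diagrams, depths, or stabilizers are needed. The same observation supplies the transitivity required for simplicity.

Several ingredients are borrowed. The copy of $T$, the rotations, the involution $\iota=\delta\alpha$, and the use of the number of arcs as a measure of complexity all appear in~\cite{belk-forrest}, and the pairing of $T$ with an involution is central to~\cite{lyubich-merenkov}. Our move is modeled on the familiar way of walking around a ribbon graph, by alternately turning at a vertex and reversing an edge. The simplicity argument is a shortened form of the one in~\cite{belk-forrest}, which uses the commutator trick of Higman~\cite{higman} and Epstein~\cite{epstein}. We assume no results about~$T_B$. The only group theory we quote is Theorem~\ref{thm:T}, which is also used in~\cite{belk-forrest}.

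Section~2 recalls the facts we need about~$T$. Section~3 defines~$T_B$, and Section~4 locates $T$ inside it. We prove generation in Section~5 and virtual simplicity in Section~6.

\section{Thompson's Group $T$}

Throughout, the circle is $\R/\Z$, intervals run counterclockwise, homeomorphisms preserve orientation, and $fg$ means $f\circ g$.

A \newword{dyadic subdivision} of the circle is obtained from $[0,1]$ by finitely many halvings. \newword{Thompson's group $\boldsymbol T$} consists of the homeomorphisms that send the intervals of one dyadic subdivision linearly onto those of another. Define $x_0,x_1\in T$ by their effect on the cut points:
\[
x_0\colon\ 0,\tfrac12,\tfrac34\ \longmapsto\ 0,\tfrac14,\tfrac12,
\qquad\qquad
x_1\colon\ 0,\tfrac12,\tfrac34,\tfrac78\ \longmapsto\ 0,\tfrac12,\tfrac58,\tfrac34 .
\]
Both fix $0$, and they do not commute, since $x_0x_1(3/4)=3/8$ and $x_1x_0(3/4)=1/2$. Let $\rho\in T$ be the half-turn $\theta\mapsto\theta+1/2$.

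\begin{theorem}[{\cite[\S5]{cannon-floyd-parry}}]\label{thm:T}
The group $T$ is simple, and is generated by $x_0$, $x_1$, and~$\rho$.
\end{theorem}

The generators called $A$, $B$, $C$ in \cite{cannon-floyd-parry} are $x_0$, $x_1$, and $x_0^{-1}\rho$.

\section{The Group $T_B$}

The \newword{base diagram} consists of the two intervals
\[
L=[1/3,\,2/3]\qquad\text{and}\qquad R=[-1/3,\,1/3],
\]
together with an arc in the disk joining their common endpoints. To \newword{expand} an interval is to cut it into three pieces in the ratio $1:2:1$ and join the two new points by an arc. An \newword{arc diagram} is the result of finitely many expansions of the base diagram (see Figure~\ref{fig:diagrams}). The expansions may be made in any order, provided that each interval is created before it is expanded. The \newword{intervals} of a diagram are the pieces left unexpanded, and their endpoints are its \newword{vertices}. Each vertex lies on exactly one arc. The arcs of all the diagrams together form the \newword{basilica lamination}.

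\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=1.2]
\draw (0,0) circle (1);
\leaf{120}{240}{0.45}
\node at (180:1.2) {$L$};
\node at (0:1.2) {$R$};
\begin{scope}[xshift=3.2cm]
\draw (0,0) circle (1);
\leaf{120}{240}{0.45}
\leaf{60}{-60}{0.45}
\leaf{75}{105}{0.72}
\node at (180:1.25) {$L_0$};
\node at (0:1.35) {$L_{1/2}$};
\node at (90:1.2) {$L_{3/4}$};
\end{scope}
\begin{scope}[xshift=6.4cm]
\draw (0,0) circle (1);
\leaf{120}{240}{0.45}
\leaf{60}{-60}{0.45}
\leaf{75}{105}{0.72}
\leaf{150}{210}{0.62}
\leaf{30}{-30}{0.62}
\end{scope}
\end{tikzpicture}
\caption{Three arc diagrams. The first is the base diagram, and the second is the core of the third (see Section~4).}
\label{fig:diagrams}
\end{figure}

\begin{definition}
A homeomorphism $f$ of the circle \newword{carries} a diagram $\D$ to a diagram $\E$ if it maps each interval of $\D$ linearly onto an interval of~$\E$, and maps the endpoints of each arc of $\D$ to the endpoints of an arc of~$\E$. We let $T_B$ be the set of homeomorphisms that carry some arc diagram to an arc diagram.
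\end{definition}

In this situation $\D$ and $\E$ have the same number of arcs, and $f^{-1}$ carries $\E$ to~$\D$.

\begin{lemma}\label{lem:expand}
Let $\D'$ and $\E'$ be obtained from $\D$ and $\E$ by expanding intervals $I$ and~$J$, respectively.
\begin{enumerate}
\item If $f$ carries $\D$ to $\E$ and $f(I)=J$, then $f$ carries $\D'$ to $\E'$.
\item If $f$ carries $\D'$ to $\E'$ and maps the middle piece of $I$ onto the middle piece of~$J$, then $f$ carries $\D$ to $\E$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) holds because linear maps preserve ratios. In (2), $f$ maps the three pieces of $I$ to the three pieces of $J$ in order. The three slopes are therefore equal, and $f$ is linear on~$I$.
\end{proof}

By (1), if $f$ carries $\D$ to a diagram, then it also carries every expansion of $\D$ to a diagram. Any two diagrams have a common expansion, obtained by making the expansions used in either one. Hence $T_B$ is closed under composition, and so it is a group, which permutes the arcs of the lamination. In \cite{belk-forrest} the interval $R$ is expanded in every diagram. By (1) this gives the same group.

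\begin{example}\label{ex:generators}
Let $\iota$ be the involution that maps $L$ and $R$ linearly onto each other. It carries the base diagram to itself, so it carries \emph{every} diagram to a diagram.

The generators of Belk and Forrest are the half-turn $\delta(\theta)=\theta+1/2$ and the piecewise-linear maps with the following breakpoints:
\begin{align*}
\alpha&\colon\ \tfrac13,\tfrac23\ \longmapsto\ \tfrac16,\tfrac56,\\
\beta&\colon\ \tfrac16,\tfrac23,\tfrac{17}{24},\tfrac56\ \longmapsto\ \tfrac16,\tfrac7{24},\tfrac13,\tfrac56,\\
\gamma&\colon\ \tfrac16,\tfrac7{24},\tfrac{29}{96},\tfrac13\ \longmapsto\ \tfrac16,\tfrac{19}{96},\tfrac5{24},\tfrac13 .
\end{align*}
Observe that $\alpha=\delta\iota$ and that $\alpha(R)=[-1/6,1/6]\subset R$.
\end{example}

\section{The Central Component}

We declare $R$ to be \newword{central}, and likewise the two outer pieces of any central interval. A \newword{lobe} is either $L$ or the middle piece of a central interval. A diagram is \newword{central} if only central intervals are expanded in making it. The intervals of such a diagram are alternately central intervals and lobes, and its arcs join the endpoints of the lobes. Every diagram has a \newword{core}, which is the central diagram obtained by making only its expansions of central intervals. All of its other expansions take place within the lobes of the core.

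Label $R$ by $[0,1]$ and $L$ by the point $0$. When a central interval is labeled by~$I$, label its outer pieces by the two halves of $I$, in order, and its middle piece by the midpoint of~$I$. This gives one lobe $L_d$ for each dyadic point $d$ of the circle, in the correct cyclic order. Central diagrams now correspond to dyadic subdivisions, and expanding a central interval corresponds to halving its label.

\begin{proposition}\label{prop:T}
For each $t\in T$, there is a unique homeomorphism $\hat t$ that maps every lobe $L_d$ linearly onto $L_{t(d)}$. If $t$ maps linearly between two dyadic subdivisions, then $\hat t$ carries the first of the corresponding central diagrams to the second. The map $t\mapsto\hat t$ is an injective homomorphism $T\to T_B$.
\end{proposition}
\begin{proof}
Given the two subdivisions, define $\hat t$ by mapping the intervals of the first central diagram linearly onto those of the second, as $t$ maps their labels. By Lemma~\ref{lem:expand}(1), halving an interval and its image does not change~$\hat t$. Every dyadic point $d$ becomes a cut point after enough halvings, so $\hat t$ maps $L_d$ linearly onto $L_{t(d)}$.

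The lobes are disjoint and have total length $\frac13+\frac23\bigl(\frac12+\frac14+\cdots\bigr)=1$, so their union is dense. This gives uniqueness, and hence $\widehat{st}=\hat s\,\hat t$. Finally, $\hat t$ determines $t$ on the dyadic points.
\end{proof}

From now on we identify $T$ with its image in~$T_B$. To recognize its generators, note that
\begin{align*}
L_0&=\bigl[\tfrac13,\tfrac23\bigr], & L_{1/4}&=\bigl[\tfrac{17}{24},\tfrac{19}{24}\bigr], & L_{1/2}&=\bigl[-\tfrac16,\tfrac16\bigr],\\
L_{5/8}&=\bigl[\tfrac{17}{96},\tfrac{19}{96}\bigr], & L_{3/4}&=\bigl[\tfrac5{24},\tfrac7{24}\bigr], & L_{7/8}&=\bigl[\tfrac{29}{96},\tfrac{31}{96}\bigr].
\end{align*}
The element $\rho$ exchanges $L_0$ and $L_{1/2}$. The element $\rho x_0\rho$ sends $L_0,L_{1/4},L_{1/2}$ to $L_{3/4},L_0,L_{1/2}$, and $x_1$ sends $L_0,L_{1/2},L_{3/4},L_{7/8}$ to $L_0,L_{1/2},L_{5/8},L_{3/4}$. Each is linear on and between the listed lobes. Comparing with Example~\ref{ex:generators} gives $\delta=\rho$, $\beta=\rho x_0\rho$, and $\gamma=x_1$. Thus
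\[
T=\langle\beta,\gamma,\delta\rangle\qquad\text{and}\qquad\langle T,\iota\rangle=\langle\alpha,\beta,\gamma,\delta\rangle .
\]

\begin{lemma}\label{lem:rotate}
Let $M$ and $M'$ be lobes of the core of a diagram~$\D$. Then some $t\in T$ maps $M$ onto $M'$ and carries $\D$ to a diagram with the same core.
\end{lemma}
\begin{proof}
Any cyclic shift of the intervals of a dyadic subdivision defines an element of~$T$. So some $t\in T$ carries the core to itself, permuting its lobes, with $t(M)=M'$. The remaining expansions of $\D$ take place within lobes, and Lemma~\ref{lem:expand}(1) transfers them to expansions within lobes.
\end{proof}

\section{Generators}

We can now prove the first half of the main theorem.

\begin{theorem}\label{thm:generators}
$T_B=\langle T,\iota\rangle=\langle\alpha,\beta,\gamma,\delta\rangle$.
\end{theorem}

The key step is to move an arbitrary arc to the base arc without enlarging the diagram.

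\begin{lemma}\label{lem:shift}
Suppose that $v$ and $w$ are joined by an arc of a diagram~$\D$. Then some $h\in\langle T,\iota\rangle$ carries $\D$ to a diagram and maps $[v,w]$ onto~$R$.
\end{lemma}
\begin{proof}
It is enough to arrange that $h(v)=-1/3$, because the only arc at $-1/3$ ends at~$1/3$. We use induction on the number $k$ of intervals of $\D$ passed in going counterclockwise from $-1/3$ to~$v$. For $k=0$ take $h=1$.

For $k>0$, let $[-1/3,u]$ be the first of these intervals. It is obtained from $R$ by taking first pieces zero or more times, so it is central. It is therefore an interval of the core, and a lobe of the core begins at~$u$. Let $t\in T$ map this lobe onto~$L$, as in Lemma~\ref{lem:rotate}. Then $\iota t$ carries $\D$ to a diagram, and $\iota t(u)=\iota(1/3)=-1/3$. The new diagram has $k-1$ intervals from $-1/3$ to $\iota t(v)$, so the induction hypothesis applies.
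\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:generators}]
Suppose that $f$ carries $\D$ to $\E$, where each has $n$ arcs. We show that $f\in\langle T,\iota\rangle$ by induction on~$n$. If $n=1$, both are the base diagram, and $f$ is $1$ or~$\iota$.

Let $n\geq2$, and let $J$ be the middle piece of the last expansion made in~$\D$. Then $f(J)$ is an interval of $\E$ whose endpoints are joined by an arc. We are free to replace $f$ by $hf$ and $\E$ by $h(\E)$, whenever $h\in\langle T,\iota\rangle$ carries $\E$ to a diagram, and this does not change~$n$. Applying Lemma~\ref{lem:shift} and then $\iota$, we may therefore assume that $f(J)=L$.

Now $L$ is unexpanded in $\E$ and $n\geq 2$, so $R$ is expanded. Let $M$ be the lobe created by the last expansion made in the core of~$\E$. By Lemma~\ref{lem:rotate}, we may assume instead that $f(J)=M$, without changing the core. Since $M$ is now an interval of~$\E$, all of the expansions that are not in the core take place within other lobes. Hence the expansion creating $M$ can be made last in~$\E$. By Lemma~\ref{lem:expand}(2), $f$ carries a diagram with $n-1$ arcs to another, which completes the induction.
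\end{proof}

\section{The Commutator Subgroup}

The components of the interior of the filled basilica correspond to the \newword{gaps} of the lamination, that is, to its complementary regions in the disk. Two gaps are adjacent when they share an arc. The adjacency graph is a tree, so there is a two-coloring in which adjacent gaps have different colors. Each element of $T_B$ acts on this tree, and either preserves the two colors or exchanges them. Let
\[
K=\langle T,\ \iota T\iota\rangle ,
\]
and write $g^\alpha=\alpha^{-1}g\alpha$.

\begin{theorem}\label{thm:index}
The group $K$ is the subgroup of color-preserving elements of\/~$T_B$. It has index two, and $K=\langle\beta,\gamma,\delta,\beta^\alpha,\gamma^\alpha,\delta^\alpha\rangle$.
\end{theorem}
\begin{proof}
Both $T$ and the involution $\iota$ normalize~$K$. By Theorem~\ref{thm:generators}, $K$ is normal and $T_B=K\cup K\iota$. The group $T$ fixes the gap bounded by the arcs of the lobes, so $K$ preserves the colors. On the other hand, $\iota$ exchanges the two gaps along the base arc, so every element of $K\iota$ exchanges the colors. Finally, $T^\alpha=\iota\delta T\delta\iota=\iota T\iota$, which gives the six generators.
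\end{proof}

\begin{theorem}\label{thm:simple}
Every nontrivial subgroup $N$ of\/ $T_B$ that is normalized by $K$ contains~$K$. In particular, $K$ is simple and $K=[T_B,T_B]$.
\end{theorem}
\begin{proof}
Choose $f\neq1$ in~$N$. Some open interval is disjoint from its image under~$f$, and it contains an interval $I$ whose endpoints are joined by an arc, since the middle piece of any expansion has this property. By Lemma~\ref{lem:shift}, some $h\in T_B$ maps $I$ onto~$R$. Because $K$ is normal, we may replace $N$ and $f$ by their conjugates under~$h$, and so assume that $f(R)\cap R=\emptyset$.

Note that $N$ is normal in the group~$KN$. If $a,b\in K$ are supported in~$R$, then $a$ commutes with $fbf^{-1}$, which is supported in $f(R)$. Since $f\in N$, it follows that $a$ and $b$ commute modulo~$N$.

The elements $x_0,x_1\in T$ fix the label $0$, so they fix $L$ pointwise and are supported in~$R$. They do not commute, so the homomorphism $T\to KN/N$ is not injective. As $T$ is simple, we get $T\leq N$. Since $\alpha(R)\subset R$, the same argument applies to $\alpha x_0\alpha^{-1}$ and $\alpha x_1\alpha^{-1}$, and gives $\alpha T\alpha^{-1}\leq N$. But $\alpha T\alpha^{-1}=\delta(\iota T\iota)\delta$ and $\delta\in T$, so these two subgroups generate~$K$. Thus $K\leq N$.

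Taking $N$ normal in $K$ shows that $K$ is simple. Taking $N=[T_B,T_B]$ shows that $K\leq[T_B,T_B]$, and the reverse inclusion holds because $K$ has index two.
\end{proof}

\begin{corollary}
The group $T_B$ is the semidirect product $[T_B,T_B]\rtimes\langle\iota\rangle$, and its abelianization is $\Z/2\Z$. It has exactly one nontrivial proper normal subgroup and exactly one proper subgroup of finite index, namely $[T_B,T_B]$.
\end{corollary}
\begin{proof}
Since $T_B$ is infinite, every subgroup of finite index contains a nontrivial normal subgroup. All of the statements now follow from Theorems~\ref{thm:index} and~\ref{thm:simple}.
\end{proof}

\begin{remark}
Membership in $[T_B,T_B]$ can be read from a single slope. Central intervals have lengths $\frac23\cdot4^{-k}$ and lobes have lengths $\frac13\cdot4^{-k}$, so every slope of an element of $T\leq T_B$ is a power of~$4$. The slopes of $\iota$ are $2$ and $1/2$. By the chain rule, all slopes of an element of $K$ are even powers of~$2$, and all slopes of an element of $K\iota$ are odd powers of~$2$.
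\end{remark}

\end{document}
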